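\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Small representations of generator algebras and the classification of Markov dualities for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov duality with a bounded number of dual particles confines an observable to a representation of the generator algebra whose dimension grows polynomially with the system size. We determine when such representations exist, making no assumption on the form of the duality functions. For an arbitrary two-site generator on $\{0,1\}^{\Z}$, with twelve free rates, either every local function has polynomial growth or every non-constant one has exponential growth. The first alternative holds for exactly three families: the models with product moment dualities, the models with alternating interval dualities, and a five-parameter family which appears to be new. We also classify the models on a half-line. Among reaction-diffusion systems with two-sided hopping and no spontaneous creation, the asymmetric exclusion process is then the only further example. Finally, we allow any finite number of states per site and interactions between any number of sites. If such a model has a complete set of dualities on the complete graph, or in the presence of stirring, then it has one of product form. The proof of this last result uses the Hilbert--Mumford criterion.
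\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Markov duality and small representations}
Let $(\eta_t)$ be a Markov process on $\{0,1\}^\Z$ with generator $L=\sum_{x\in\Z}q_x$, where $q_x$ applies a fixed $4\times4$ rate matrix $q$ to the sites $x,x+1$. Suppose that a family of functions $H_\xi$ satisfies
\begin{equation}\label{duality}
q_xH_\xi=\sum_{\xi'}\hat q_x(\xi,\xi')H_{\xi'}\qquad\mbox{for all $x$ and $\xi$.}
\end{equation}
Then the expectations of $H_\xi(\eta_t)$ solve a closed linear system, driven by the dual operator $\sum_x\hat q_x$. We do not require this operator to be a Markov generator. Every process satisfies relations of the form (\ref{duality}), since one can take all monomials for the $H_\xi$. The relations which lead to exact formulae are those in which $\xi$ is a configuration of at most $n$ particles and $\hat q_x$ changes $\xi$ only near $x$. A window of $N$ sites then involves $O(N^n)$ unknowns instead of $2^N$.

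This property can be tested without knowing the functions $H_\xi$. For an interval $\Lambda$, let $\A_\Lambda$ be the unital algebra generated by the $q_x$ with $x,x+1\in\Lambda$. Following \cite{PPTWZ} we call it the {\bf generator algebra}. Define the {\bf growth} of a function $f$ by
\begin{equation}\label{growth}
\gamma_f(N)=\dim\A_{[-N,N]}f .
\end{equation}
We say that $f$ is {\bf small} if $\gamma_f$ is bounded by a polynomial, and that it has subexponential growth if $\log\gamma_f(N)=o(N)$. A linear combination of duality functions with at most $n$ particles has $\gamma_f(N)=O(N^n)$. An exponential lower bound on $\gamma_f$ therefore shows that no such duality, of any form, gives access to $f$.

We ask for (\ref{duality}) bond by bond. Equivalently, the duality should survive when the bonds are run at different speeds, as it does for the exclusion process, the voter model and annihilating walks. Invariance under $L$ alone would be no restriction: for any process the translates of $f,Lf,L^2f,\ldots$ form a closed family labelled by two integers.

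\subsection{Literature review}
Duality has been a basic tool for particle systems since the work of Spitzer \cite{Spitzer}, see \cite{Liggett}. Systematic searches for dualities have usually started from an Ansatz for the duality function. Sudbury and Lloyd \cite{SL} treated two-site interactions under the assumption that $H_\xi(\eta)$ is a product over sites, and Redig and Sau \cite{RS} found all such factorised dualities for a class of conservative systems. Sch\"utz \cite{Schutz95} identified the ten-parameter family of two-state models whose correlation functions satisfy closed equations. Versions with several species are in \cite{FW}.

A second Ansatz is the empty interval method \cite{BDA}, which underlies the Pfaffian description of coalescing and annihilating walks \cite{GPTZ}. Aghamohammadi, Alimohammadi and Khorrami \cite{AAK} found the conditions under which the product of a one-site function over an interval evolves in a closed way. A third kind of duality function, which is not local, was found for the asymmetric exclusion process in \cite{Schutz97} and used for its asymptotic analysis in \cite{BCS}. On the side of measures, Krebs, Jafarpour and Sch\"utz \cite{KJS} listed the models in which a Bernoulli shock performs a random walk.

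Other approaches start from an algebraic property of the generator, such as a Lie algebra symmetry \cite{GKRV} or the Hecke relations \cite{ADHR}. Our starting point is the paper of Povolotsky, Pyatov, Tribe, Westbury and Zaboronski \cite{PPTWZ}, see also \cite{PTZ}. These authors interpret duality functions as spanning vectors of small representations of the generator algebra. They classify the reflection symmetric models for which $q+I$ is idempotent and, under an Ansatz, the models of Hecke type. From eigenvectors of $q$ of the form $w\ot w$ they build duality functions of three kinds, which they call product moments, alternating intervals and staircases. They ask what structure is responsible for solvability, and how it is related to the size of the representations. They also report that they found no useful duality for a certain dimer model, and that computer experiments show no small representation for the contact process other than the trivial one.

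A quantity similar to (\ref{growth}) has been computed for several quantum spin chains in \cite{EBL}. The link between tensor contractions and orbit closures, which we use in Section \ref{s6.4}, appears in other settings in \cite{Schrijver,CY}.

\subsection{Aims of the paper and its organisation}
Our aim is to decide which models have small representations, without an Ansatz for the duality function or an algebraic hypothesis on the generator. There are three main results.

Theorem \ref{T1} covers all two-site generators on $\{0,1\}^\Z$. A single non-constant local function of subexponential growth forces the model into one of three families, and in these families all local functions are small. Two of the families are those of \cite{Schutz95} and \cite{AAK}. The third has duality functions made of three kinds of domain in cyclic order. The proof also explains the role of the factorised eigenvectors in \cite{PPTWZ}: outside the product moment family they are necessary.

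Theorem \ref{T2} gives the classification on a half-line, and through it controls non-local duality functions like those of the exclusion process. For reaction-diffusion systems with two-sided hopping and no spontaneous creation, it shows that the three constructions in \cite{PPTWZ} account for every model with a complete set of such functions (Corollary \ref{C2}).

Theorem \ref{T3} allows any finite state space and any finite set of many-site rules. It shows that the product Ansatz loses no models, provided that the dualities are complete and hold on the complete graph or in the presence of stirring.

We do not treat functions that depend on infinitely many sites in both directions. On $\Z$ without stirring, models with more than two states are covered only under a spectral condition (Corollary \ref{C3}).

\textbf{Organisation of the paper.} Section \ref{s2} introduces the method through two known models. Section \ref{s3} states the classifications. Section \ref{s4} describes the new family and applies the negative results to specific models. Section \ref{s5} discusses the Hecke relations and the generator algebra of the contact process. The classifications are proved in Section \ref{s6}.

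\section{Two familiar models revisited}\label{s2}
\subsection{Tensor notation}
Let $V$ be the space of real functions on $\{0,1\}$, written as $y=(y(1),y(0))$. Let $e_1,e_0$ be the indicators of $1$ and $0$, and let $v=(1,1)$. A function of $n$ sites is an element of $V^{\ot n}$. A local function is one that depends on finitely many sites, so that it carries the factor $v$ at all other sites. For two-site tensors we abbreviate $u\ot w$ to $uw$. The matrix $q$ acts on $V\ot V$ and satisfies $q(vv)=0$. We use the function
\[
\varphi=q(e_1v),
\]
which is the expected rate of change of the left site of a bond.

For $u\neq0$ put $u^\perp(y)=y(1)u(0)-y(0)u(1)$, a functional with kernel $\R u$. We call $u\ne 0$ a {\bf phase} if $uu$ is an eigenvector of $q$, and we write $q(uu)=\lambda_u\,uu$. Thus $v$ is always a phase. The right and left {\bf wakes} of a phase $u$ are the vectors $u^+,u^-\in V$ defined by
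\begin{equation}\label{wake}
(I\ot u^\perp)\,q(yu)=u^\perp(y)\,u^+,\qquad (u^\perp\ot I)\,q(uy)=u^\perp(y)\,u^-,\qquad y\in V.
\end{equation}
They exist because the left hand sides are linear in $y$ and vanish at $y=u$. A wake may be zero, and $(cu)^\pm=cu^\pm$. The name describes the following mechanism. If $y$ stands to the left of a run of $u$'s and the bond operators are applied from left to right, then a disturbance travels along the run and leaves copies of $u^+$ behind it. For $u=v$ the definition reads
\begin{equation}\label{vplus}
v^+(s)=\varphi(s,1)-\varphi(s,0).
\end{equation}

\subsection{Annihilating random walks}\label{s2.2}
Let $10\to01$ at rate $r$, $01\to10$ at rate $l$ and $11\to00$ at rate $\kappa$, where $r,l,\kappa>0$. Then $q(uu)=\kappa\,(u(0)^2-u(1)^2)\,e_1e_1$. Up to scalars the phases are therefore $v$, $e_1$ and $w=(-1,1)$. The wakes of $v$ are
\[
v^+=(r-\kappa,\,l),\qquad v^-=(l-\kappa,\,r).
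\]
Both are phases exactly when $\kappa=r+l$, which is the solvable case of instantaneous annihilation. In that case $v^+=lw$ and $w^+=lv$. Taking wakes repeatedly produces the phases $v,w,v,w,\ldots$, and the known duality functions are made of alternating runs of these two vectors.

\subsection{Asymmetric simple exclusion process}
We write [ASEP] for the model whose only jumps are $10\to01$ at rate $r\geq0$ and $01\to10$ at rate $l\geq0$. Here $q(yu)=-u^\perp(y)\,(r\,e_1e_0-l\,e_0e_1)$. Every non-zero vector is a phase, and
\begin{equation}\label{asepwake}
u^+=(r\,u(1),\,l\,u(0)),\qquad u^-=(l\,u(1),\,r\,u(0)).
\end{equation}
The successive right wakes of $v$ are $(r^i,l^i)$. These are the factors in the duality functions of \cite{Schutz97}. If $r\ne l$ they never return to $\R v$, and we shall see that this is why those functions cannot be local.

\subsection{Walls and duality}
An ordered pair $(u,w)$ of non-proportional phases is called a {\bf wall} if $q(uw)\in\Span(uu,uw,ww)$. This span is the kernel of $u^\perp\ot w^\perp$, so (\ref{wake}) gives
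\begin{equation}\label{wall}
(u,w)\mbox{ is a wall}\iff w^+\in\R u\iff u^-\in\R w .
\end{equation}
A {\bf staircase} is a finite or infinite sequence of phases $u_0=v,u_1,u_2,\ldots$ in which each pair $(u_{i+1},u_i)$ is a wall. A {\bf height function} is a non-increasing map $h$ from the sites to the indices of the staircase, and we put
\[
H_h=\bigotimes_x u_{h(x)} .
\]
The unit steps of $h$ are the dual particles. The next proposition contains the two constructions of \cite{PPTWZ} for the models above as special cases.

\begin{proposition}\label{P1}
(a) The function $q_xH_h$ is a linear combination of functions $H_{h'}$ such that $h'=h$ outside $\{x,x+1\}$ and $h(x)\geq h'(x)\geq h'(x+1)\geq h(x+1)$.

(b) If the staircase is infinite, then $V^{\ot k}$ is spanned by the $H_h$ with $h:\{1,\ldots,k\}\to\{0,\ldots,k\}$.
\end{proposition}
\begin{proof}
(a) We need $q(u_iu_j)\in E:=\Span(u_su_t:\ i\geq s\geq t\geq j)$. For $i=j$ and $i=j+1$ this is the definition of a phase and of a wall. If $i\geq j+2$, then $E$ contains $u_ju_j$ and $u_{j+1}u_j$, hence all of $V\ot u_j$. It contains $V\ot u_{j+1}$ for the same reason. So $E=V\ot V$.

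(b) Every choice of $h(x)\in\{k-x,k-x+1\}$ is non-increasing, and $u_{k-x},u_{k-x+1}$ is a basis of $V$.
\end{proof}

\section{Classifications of dualities}\label{s3}
\subsection{Two-state models on the line}
\begin{theorem}\label{T1}
Let $q$ be any rate matrix on $\{0,1\}^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some non-constant local function has subexponential growth.
\item[(ii)] Every local function is small.
\item[(iii)] The matrix $q$ lies in one of the following three families.
\begin{description}
\item[{[PM]}] Product moment models: $q(e_1v)$ and $q(ve_1)$ lie in $\Span(vv,\,e_1v,\,ve_1)$.
\item[{[AI]}] Alternating interval models: for some non-constant $w\in V$,
\[
q(ww)\in\R\,ww,\quad q(wv)\in\Span(ww,wv,vv),\quad q(vw)\in\Span(vv,vw,ww).
\]
\item[{[TP]}] Three-phase models: for some non-constant $a,b\in V$ with $a+b=v$, the tensors
\[
aa,\qquad bb,\qquad vv-ab
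\]
are eigenvectors of $q$.
\end{description}
\end{enumerate}
In these families a function of $k$ sites has $\gamma_f(N)=O(N^{pk})$, with $p=1,2,3$ respectively. For every other $q$, and every non-constant $f$ depending only on the sites in $[-k,k]$,
\begin{equation}\label{lower}
\gamma_f(N+k)\geq2^{\lfloor N/2\rfloor}\qquad\mbox{for all $N\geq0$.}
\end{equation}
\end{theorem}

The last two families are special to one dimension. On $\Z^d$, place $q$ on every ordered pair $(x,x+\epsilon_j)$, where $\epsilon_1,\ldots,\epsilon_d$ are the unit vectors, and use the box $[-N,N]^d$ in (\ref{growth}).

\begin{corollary}\label{C1}
Let $d\geq2$. If $q$ lies in [PM] then every local function is small. Otherwise no non-constant local function is small.
\end{corollary}

\subsection{The half-line and non-local duality functions}
For the process on the sites $1,2,3,\ldots$ we write $\A_N=\A_{[1,N]}$ and measure growth by $\dim\A_Nf$.

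\begin{theorem}\label{T2}
On the half-line, the following are equivalent.
\begin{enumerate}
\item[(i)] Every local function has subexponential growth.
\item[(ii)] Every local function is small.
\item[(iii)] The matrix $q$ lies in [PM] or in one of the following families.
\begin{description}
\item[{[ST]}] Staircase models: there is an infinite staircase.
\item[{[AU]}] Autonomous models: $v^+=0$.
\item[{[OW]}] One-way models: there is a finite staircase whose last phase $u$ is non-constant and satisfies $u^+\in\R u$ and $u^-=0$.
\end{description}
\end{enumerate}
\end{theorem}

The family [ST] contains [AI], [TP], and [ASEP] with distinct positive rates. Except for [ASEP], a staircase uses at most three phases up to scalars (Lemma \ref{L3}). In [AU] the first $k$ sites form a Markov chain by themselves. The totally asymmetric exclusion process lies in [OW].

We return to $\Z$ and to the setting in which the exclusion process is usually solved. Suppose that there are no jumps out of $00$, and consider configurations which are empty far to the left. A {\bf half-line function} is an arbitrary function of $(\eta(x))_{x\leq0}$ on these configurations. Its growth is still defined by (\ref{growth}). A set of half-line functions is {\bf complete} if their expectations distinguish any two finitely supported laws of $(\eta(x))_{x\leq0}$.

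\begin{corollary}\label{C2}
Suppose that there are no jumps out of $00$ and that the jumps $10\to01$ and $01\to10$ have positive rates. The other seven rates are arbitrary. Then the small half-line functions form a complete set if and only if $q$ lies in [PM], [AI] or [ASEP].
\end{corollary}

\subsection{Models with any number of states}
Let $S$ be a finite set, let $V=\R^S$, and let $v\in V$ be the constant function $1$. Fix a finite set of rate matrices on $S^k$, which we call {\bf rules}. Let $\B_N$ be the unital algebra generated by the rules acting on all ordered $k$-tuples of distinct sites in $\{1,\ldots,N\}$. This is the generator algebra of the complete graph. It is the relevant algebra for dualities which, like those of symmetric exclusion and the voter model, hold for every interaction kernel. Growth now means $\dim\B_Nf$.

\begin{theorem}\label{T3}
The following are equivalent.
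\begin{enumerate}
\item[(i)] Every local function has subexponential growth.
\item[(ii)] Every local function is small.
\item[(iii)] There is a basis $y_0=v,y_1,\ldots,y_s$ of $V$, with integer masses $m_0=0$ and $m_1,\ldots,m_s>0$, such that each rule maps each $y_{i_1}\ot\cdots\ot y_{i_k}$ into the span of the $y_{j_1}\ot\cdots\ot y_{j_k}$ with
\[
m_{j_1}+\cdots+m_{j_k}\leq m_{i_1}+\cdots+m_{i_k}.
\]
\end{enumerate}
If (iii) fails, then some local function has exponential growth.
\end{theorem}

Condition (iii) says that $H_\xi(\eta)=\prod_xy_{\xi(x)}(\eta(x))$ is a duality function, and that the dual dynamics never increases the total mass of $\xi$. For two states it reduces to [PM]. In general unequal masses occur. For partial exclusion, for example, the $y_i$ are polynomials and $m_i$ is the degree.

\begin{corollary}\label{C3}
On $\Z^d$, $d\geq1$, let each rule act on all translates of a fixed $k$-tuple of sites. In each of the following cases, all local functions are small if and only if condition (iii) of Theorem \ref{T3} holds.
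\begin{enumerate}
\item[(a)] The model is stirred, in the sense that the exchanges of neighbouring sites are among the generators of the algebra.
\item[(b)] There is one two-site rule $q$, placed on all edges. It commutes with the exchange of the two sites, and its restrictions to the symmetric and the antisymmetric tensors have no common eigenvalue.
\end{enumerate}
\end{corollary}

\section{The models}\label{s4}
In this section there are again two states per site.

\subsection{Three-phase models [TP]}\label{s4.1}
Let $\lambda_a,\lambda_b,\mu$ be the eigenvalues of $aa$, $bb$ and $vv-ab$. Using $a+b=v$ and $q(vv)=0$ we find
\begin{equation}\label{tp}
\begin{aligned}
q(av)&=(\lambda_a-\mu)\,aa+\mu\,av-\mu\,vv,\\
q(ba)&=(\mu-\lambda_b)\,bb+\mu\,ba+(\mu-\lambda_a)\,aa,\\
q(vb)&=(\lambda_b-\mu)\,bb+\mu\,vb-\mu\,vv.
\end{aligned}
\end{equation}
So $v,a,b,v,a,b,\ldots$ is a staircase. Its local duality functions are
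\[
\prod_{i=1}^n\Big(\prod_{x_{3i-2}<x\leq x_{3i-1}}b(\eta(x))\prod_{x_{3i-1}<x\leq x_{3i}}a(\eta(x))\Big),\qquad x_1\leq x_2\leq\cdots\leq x_{3n}.
\]

The family has the five parameters $a(0),a(1),\lambda_a,\lambda_b,\mu$, and all twelve rates are positive on a non-empty open set of them. To see this, take $a(0)<0$ and $a(1)>1$. Then $a$ and $b$ both change sign, so there are strictly positive probability measures $\pi_a,\pi_b$ on $\{0,1\}$ with $\pi_a(a)=\pi_b(b)=0$. It follows that $\pi_b(a)=\pi_a(b)=1$. Hence $aa$, $bb$ and $vv-ab$ have mean zero under $\pi_b\ot\pi_a$. The choice $\lambda_a=\lambda_b=\mu=-1$ is therefore the rule which resamples a pair from $\pi_b\ot\pi_a$ at rate one. Its rates are positive, and they stay positive when the parameters are perturbed.

Suppose that $\mu\notin\{\lambda_a,\lambda_b\}$. By (\ref{tp}), $v^+$ and $v^-$ are then non-zero multiples of $a$ and $b$, so they are linearly independent. In [PM] and [AI] they are linearly dependent. These models therefore lie in neither of the known families. This remains true if single-site terms are moved from one bond to the next, since adding $A\ot I-I\ot A$ to $q$, with $Av=0$, does not change $v^\pm$.

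A simple example is
\[
00,\ 10,\ 11\to01\ \mbox{ at rate }\kappa,\qquad 00\to10\ \mbox{ at rate }\alpha,\qquad 11\to10\ \mbox{ at rate }\beta .
\]
Here $a=e_0$, $b=e_1$, $\lambda_a=-\kappa-\alpha$, $\lambda_b=-\kappa-\beta$ and $\mu=-\kappa$. Take a translation invariant initial law. Let $P(m,n)$ be the probability of seeing $m$ ones followed by $n$ zeros at a given position at time $t$. For $m,n\geq1$, (\ref{tp}) gives
\begin{align*}
\partial_tP(m,n)={}&\kappa\,[P(m-1,n)+P(m,n-1)-(m+n+1)P(m,n)]\\
&+\alpha\,[P(m-1,n+1)-P(m,n+1)-(n-1)P(m,n)]\\
&+\beta\,[P(m+1,n-1)-P(m+1,n)-(m-1)P(m,n)].
\end{align*}
The system is closed by $P(0,0)=1$, the identities
\[
P(m+1,0)=P(m,0)-P(m,1),\qquad P(0,n+1)=P(0,n)-P(1,n),
\]
and the density equation $\partial_tP(1,0)=\kappa\,[P(0,1)-P(1,0)]+\alpha P(0,2)-\beta P(2,0)$. We do not know an explicit solution for general rates.

\subsection{Models without dualities}
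Suppose that $v^+$ is non-zero and is not a phase. Let $F$ be any function, local or not, which depends on a site $x$ and on no site to the right of $x$. Freeze the sites to the left of $x$ at values for which the dependence on $x$ persists. Lemmas \ref{L1} and \ref{L2}(a) below then show that $F$ has exponential growth. The mirror statement holds for $v^-$. This criterion, together with Theorem \ref{T1}, settles the following cases.

{\em The dimer model.} Here $11\to00$ at rate $\theta$ and $00\to11$ at rate $1-\theta$, with $0<\theta<1$. By (\ref{vplus}), $v^+=-(\theta,1-\theta)$. The state $10$ is frozen, so $v^+$ can be a phase only with eigenvalue zero, and this requires $\theta=\frac12$. For $\theta\neq\frac12$ there are thus no non-constant local or one-sided duality functions with a bounded number of particles. This explains the unsuccessful search in \cite{PPTWZ}.

{\em The contact process.} On each bond, each particle dies at rate $\rho>0$ and fills the other site, if it is empty, at rate $\beta>0$. Then $v^+=\beta e_0$. This is not a phase, because $q(e_0e_0)$ takes the value $\rho$ at $10$. So the self-duality of this process cannot be replaced by a local or one-sided duality with a bounded number of particles.

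{\em Annihilation at a general rate.} By Section \ref{s2.2}, the same conclusion holds for local functions whenever $\kappa\neq r+l$.

{\em Exclusion.} For $r\neq l$, the proof of Theorem \ref{T1} and (\ref{asepwake}) show that every non-constant local function of [ASEP] on $\Z$ has exponential growth.

\section{Algebra}\label{s5}
\subsection{The role of the Hecke relations}
Suppose that the operators $q_x+I$ satisfy the Hecke relations of \cite{PPTWZ}. Then $q_x^2=-q_x$, and the $q_x$ satisfy the braid relation up to shorter words. By the standard spanning argument, $\A_N$ is spanned by one reduced word for each permutation. Choose these words as a minimal coset representative followed by a permutation of the sites $k+1,\ldots,N$. A function $f$ of the first $k$ sites is killed by $q_x$ for $x>k$, so $\dim\A_Nf\leq N!/(N-k)!$. Every Hecke model therefore appears in Theorem \ref{T2}.

On $\Z$ the Hecke relations do not make local functions small, as [ASEP] shows. They are not necessary in either geometry: a generic model in [TP] has four distinct eigenvalues, so it satisfies no quadratic relation.

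\subsection{The generator algebra of the contact process}
The following finite volume statement confirms what was suggested in \cite{PPTWZ} on the basis of computations for small $N$.

\begin{proposition}
For the contact process and every $N\geq3$, the algebra $\A_N$ acts on the $(2^N-1)$-dimensional space of functions modulo constants as the full matrix algebra. The same holds for Lebesgue almost every rate matrix $q$.
\end{proposition}
\begin{proof}
The matrix $q$ commutes with the exchange of the two sites. Its antisymmetric eigenvalue is $-\rho-\beta$. Its symmetric eigenvalues are $0$ and the roots of $z^2+(3\rho+\beta)z+2\rho^2$, and this polynomial equals $-2\rho\beta$ at $z=-\rho-\beta$. The exchange is therefore a polynomial in $q$, and $\A_N$ contains all permutations of the sites.

Identify a configuration with its set $A$ of occupied sites, and put $\eta_A=\prod_{x\in A}\eta(x)$. The algebra contains $\Pi_x=\lim_{t\to\infty}e^{tq_x}$, which evaluates a function with the sites $x,x+1$ emptied. Modulo constants, $\Pi_1\cdots\Pi_{N-2}$ is the rank one map
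\[
f\mapsto(f(\{N\})-f(\emptyset))\,\eta_{\{N\}} .
\]
If $1\in A$ and $2\notin A$, then $q_1\eta_A$ is $-\beta\eta_{A\cup\{2\}}$ plus monomials of degree $|A|$. Likewise $\delta_Aq_1$ is $\beta\delta_{A\cup\{2\}}$ plus a combination of point masses on subsets of $A$, and $\delta_\emptyset q_1=0$. By induction on $|A|$, the vector $\eta_{\{N\}}$ generates the whole space and the functional $\delta_{\{N\}}-\delta_\emptyset$ generates its whole dual. So the algebra contains every rank one map.

For fixed $N$ the conclusion amounts to the non-vanishing of a determinant which is polynomial in the rates. This gives the last statement.
\end{proof}

\section{Linear algebra proofs}\label{s6}
\subsection{Three lemmas}
For $g\in V^{\ot n}$ put $D(g)=\dim\A_ng$, where $\A_0=\A_1=\R$. Tensors of length zero are scalars. For $n\geq1$, let $\partial_ug\in V^{\ot(n-1)}$ be the result of applying $u^\perp$ to the last factor of $g$. Then $\partial_ug=0$ exactly when $g$ has the form $g'\ot u$.

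\begin{lemma}\label{L1}
Let $u$ be a phase, $k\geq1$ and $g\in V^{\ot k}$. Then
\[
D(g\ot u^{\ot m})\geq\sum_{j=0}^mD\big(\partial_ug\ot(u^+)^{\ot j}\big).
\]
\end{lemma}
\begin{proof}
Let $M=\A_{k+m}(g\ot u^{\ot m})$. Define $g_0=g$ and $g_{j+1}=q_{k+j}(g_j\ot u)$. Then $g_j\ot u^{\ot(m-j)}\in M$. By (\ref{wake}) we have $\partial_ug_{j+1}=\partial_ug_j\ot u^+$, so
\begin{equation}\label{sweep}
\partial_ug_j=\partial_ug\ot(u^+)^{\ot j}.
\end{equation}
Consider the increasing subspaces $F_j=V^{\ot(k+j)}\ot u^{\ot(m-j)}$, $-1\leq j\leq m$. For $j\geq 0$, the map $g'\ot u^{\ot(m-j)}\mapsto\partial_ug'$ on $F_j$ vanishes on $F_{j-1}$ and commutes with $\A_{k+j-1}$. The image of $M\cap F_j$ therefore contains $\A_{k+j-1}\partial_ug_j$. Hence
\[
\dim(M\cap F_j)-\dim(M\cap F_{j-1})\geq D(\partial_ug_j),
\]
and we sum over $j$.
\end{proof}

The {\bf wake sequence} of a vector $u_1$ is defined by $u_{i+1}=u_i^+$ for as long as $u_i$ is a phase. It is either infinite, or ends with a term which is zero or is not a phase.

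\begin{lemma}\label{L2}
Let $g$ be a non-zero tensor and $m,n\geq0$.

(a) If $u\neq0$ is not a phase, then $D(g\ot u^{\ot m})\geq2^{\lfloor m/2\rfloor}$.

(b) If $z\neq0$ and no term of the wake sequence $u_1,u_2,\ldots$ lies in $\R z$, then
\[
D(z^{\ot n}\ot g\ot u_1^{\ot m})\geq2^{\min(n,\lfloor m/2\rfloor)}.
\]
\end{lemma}
\begin{proof}
(a) The tensors $uu$ and $q(uu)$ are linearly independent. Choose $\lfloor m/2\rfloor$ disjoint bonds in the run of $u$'s. Applying $q$ on each subset of these bonds gives linearly independent tensors.

(b) We use induction on $n$, for all $g$, $m$ and $u_1$ at once. We may assume that $n\geq1$, that $m\geq2$ and, by (a), that $u_1$ is a phase. Write the tensor as $G\ot u_1^{\ot m'}$ with $m'\geq m$ as large as possible. Since $u_1\notin\R z$, the last run does not reach the first $n$ sites. So $G$ has length at least $n$ and begins with $z^{\ot n}$. By maximality $\partial_{u_1}G\neq0$, and hence $\partial_{u_1}G=z^{\ot(n-1)}\ot g'$ with $g'\neq0$. Keep the terms $j=m$ and $j=m-1$ in Lemma \ref{L1}, and apply the induction hypothesis to $u_2$. This gives the lower bound
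\[
2\cdot2^{\min(n-1,\lfloor(m-1)/2\rfloor)}\geq2^{\min(n,\lfloor m/2\rfloor)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Suppose that $q$ has three pairwise non-proportional phases with eigenvalue zero, or four pairwise non-proportional phases. Then $q$ lies in [ASEP].
\end{lemma}
\begin{proof}
The squares $uu$ of any three pairwise non-proportional vectors form a basis of the symmetric tensors. If there are four phases, we may take one of them to be $v$. Then $vv=\sum_{i=1}^3c_i\,u_iu_i$ with all $c_i\neq0$, and applying $q$ shows that the three eigenvalues vanish. So in both cases $q$ kills all symmetric tensors. The equations $q(e_0e_0)=q(e_1e_1)=0$ say that there are no jumps into or out of $00$ and $11$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
We first restate the three families. The span in [PM] is the kernel of $v^\perp\ot v^\perp$, so [PM] holds exactly when $v^+,v^-\in\R v$. The family [AI] consists of the models with a staircase $v,w,v$.

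The family [TP] consists of the models with a staircase $v,a,b,v$. One direction is (\ref{tp}). For the other, note that $v,a,b$ are pairwise non-proportional, so we can rescale to get $a+b=v$. Put
\[
K=vv-ab=vv-av+aa=aa+ba+bb=vv-vb+bb .
\]
The three wall conditions say that $qK$ lies in each of $\Span(K,vv,aa)$, $\Span(K,aa,bb)$ and $\Span(K,vv,bb)$. The tensors $vv,aa,bb$ span the symmetric tensors and $K$ is not symmetric, so the four form a basis. Hence $qK\in\R K$.

Each family is invariant under reflection of the lattice. The implication (ii)$\Rightarrow$(i) is trivial.

{\em (iii)$\Rightarrow$(ii).} In [PM] no $q_x$ raises the degree of a monomial, which gives the bound $O(N^k)$. In [AI] and [TP], extend the staircase periodically, with period $p=2$ or $p=3$. A function of $k$ sites is a linear combination of tensors which carry $u_1$ at $j\leq k$ sites and $v$ elsewhere. Such a tensor is $H_h$ for a height function which falls from $pj$ on the far left to $0$ on the far right. By Proposition \ref{P1}(a), the space $\A_{[-N,N]}H_h$ lies in the span of the $H_{h'}$ with $0\leq h'\leq pj$ and $h'=h$ outside $[-N,N]$. There are $O(N^{pj})$ of these.

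{\em (i)$\Rightarrow$(iii).} Suppose that $q$ lies in none of the families. We prove (\ref{lower}). Since $q$ is not in [PM], we may assume after a reflection that $u_1:=v^+\notin\R v$. We claim that no term of the wake sequence $u_1,u_2,\ldots$ lies in $\R v$.

Otherwise let $p\geq2$ be the first index with $u_p\in\R v$, where $u_p=0$ is allowed. Then $v,u_1,\ldots,u_{p-1}$ are phases. They are pairwise non-proportional: if $u_i$ and $u_j$ were proportional with $1\leq i<j<p$, then $u_{p-j+i}\in\R v$, against the choice of $p$. By (\ref{wall}),
\[
v,\ u_1,\ \ldots,\ u_{p-1},\ v
\]
is a staircase. If $p=2$ or $p=3$ then $q$ lies in [AI] or [TP], which we have excluded. If $p\geq4$ then $q$ lies in [ASEP] by Lemma \ref{L3}, and $u_i=(r^i,l^i)$ by (\ref{asepwake}). We have $r\neq l$ because $u_1\notin\R v$. Since $r,l\geq0$, it follows that $u_p\notin\R v$, a contradiction. This proves the claim.

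Now let $x$ be the last site on which $f$ depends, and regard $f$ as a tensor $g$ on $[-k,x]$. Then $\partial_vg\neq0$. By Lemma \ref{L1} and Lemma \ref{L2}(b) with $z=v$,
\[
\gamma_f(N+k)\geq D(v^{\ot N}\ot g\ot v^{\ot N})\geq D(v^{\ot N}\ot\partial_vg\ot u_1^{\ot N})\geq2^{\lfloor N/2\rfloor}.
\]
This proves Theorem \ref{T1}.

For Corollary \ref{C1}, the argument for [PM] is unchanged. If $q$ is not in [PM], we may assume that $u:=v^+\notin\R v$. Among the sites on which $f$ depends, choose $x_0$ with the largest first co-ordinate, and put $x_j=x_0+j\epsilon_1$. Apply $q$ successively on $(x_0,x_1),\ldots,(x_n,x_{n+1})$, and then apply $v^\perp$ at $x_{n+1}$. By (\ref{sweep}) the result is non-zero, and it has the factor $uv$ on each of the $n$ disjoint bonds $(x_j,x_j+\epsilon_2)$, $1\leq j\leq n$. The operators on these bonds commute with the contraction at $x_{n+1}$. Also $q(uv)$ is linearly independent of $uv$, since $(I\ot v^\perp)q(uv)=v^\perp(u)\,u\neq0$. Applying $q$ on each subset of these bonds gives $\gamma_f(n+C)\geq2^n$, with $C$ depending only on $f$.\qed

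\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C2}}
Again (ii)$\Rightarrow$(i) is trivial.

{\em (i)$\Rightarrow$(iii).} Let $u_0=v,u_1,\ldots$ be the wake sequence of $v$. We claim that every non-zero term $u_i$ is a phase, and that
\begin{equation}\label{subexp}
D(g\ot u_i^{\ot m})\mbox{ is subexponential in $m$, for every tensor $g$.}
\end{equation}
For $i=0$ this is the hypothesis. If (\ref{subexp}) holds for $u_i\neq 0$, then $u_i$ is a phase by Lemma \ref{L2}(a). Choosing $y$ with $u_i^\perp(y)=1$, Lemma \ref{L1} gives $D(g\ot u_{i+1}^{\ot m})\leq D(g\ot y\ot u_i^{\ot m})$. The claim follows by induction.

If $u_{i+1}\notin\R u_i$ for all $i$, then the sequence is an infinite staircase by (\ref{wall}). Otherwise let $j$ be the first index with $u_{j+1}\in\R u_j$. Put $u=u_j$ and $u^+=cu$. If $j\geq1$ then $u\notin\R v$, because $v^+\notin\R v$.

Suppose that $c=0$. If $j=0$ then $q$ lies in [AU]. If $j\geq1$ then $(v,u)$ is a wall by (\ref{wall}), so repeating $u_0,\ldots,u_j$ gives an infinite staircase.

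Suppose that $c\neq0$. We show that $u^-\in\R u$. Let $\tilde q=q-\lambda_uI$, fix $y$ with $u^\perp(y)=1$, and put $C=\tilde q(yu)$. Then $\tilde q(y'u)=u^\perp(y')\,C$ for all $y'\in V$, and $\partial_uC=cu$. Therefore
\[
\tilde q_2(C\ot u)=c\,u\ot C .
\]
It follows that the representation generated by $y\ot u^{\ot(2N+1)}$ contains $u^{\ot N}\ot C\ot u^{\ot N}$. As $C$ is not a multiple of $uu$, the initial run of $u$'s in this tensor has length $N$ or $N+1$. The mirror image of Lemma \ref{L1} gives
\[
D(y\ot u^{\ot(2N+1)})\geq D\big((u^-)^{\ot N}\ot g\ot u^{\ot N}\big)
\]
for some $g\neq0$. If $u^-\notin\R u$, then no term of the wake sequence $u,cu,c^2u,\ldots$ lies in $\R u^-$. The right hand side is then at least $2^{\lfloor N/2\rfloor}$ by Lemma \ref{L2}(b), contradicting (\ref{subexp}). So $u^-\in\R u$.

For $j=0$ this says that $q$ lies in [PM]. For $j\geq1$ the pair $(u,u_{j-1})$ is a wall, so we also have $u^-\in\R u_{j-1}$. Then $u^-=0$ and $q$ lies in [OW].

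{\em (iii)$\Rightarrow$(ii).} The case [PM] is as before, and [ST] follows from the two parts of Proposition \ref{P1}. In [AU] we have $q(V\ot v)\subset V\ot v$, so the functions of the first $k$ sites form an invariant space.

In [OW], let the staircase end with $u_{j-1}=y$ and $u_j=u$. The condition $u^-=0$ says that $q(u\ot V)\subset u\ot V$. The condition $u^+\in\R u$ says that $q(yu)\in\Span(uu,uy,yu)$. So no bond operator increases the number of $y$'s in a word in the letters $u,y$.

Let $M_k$ be the span of the tensors $G\ot H_h$, where $G$ is a finite word in $u,y$ with at most $k$ letters $y$, and $h$ is a height function on the remaining sites which is bounded by $j-1$ and eventually zero. The space $M_k$ contains all functions of the first $k$ sites. To see that it is invariant, move any final $y$'s of $G$ into $H_h$, so that $G$ is empty or ends with $u$. Bonds inside $G$ were treated above, and bonds inside $H_h$ are covered by Proposition \ref{P1}(a). The bond between $G$ and $H_h$ produces $uu$ or $uy$. In the first case we assign the second letter to $G$, and in the second case to $H_h$. Thus $\A_N$ preserves the span of those $G\ot H_h$ for which $G$ has length at most $N$ and $h$ vanishes beyond $N$. There are polynomially many of these. This proves Theorem \ref{T2}.

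We turn to Corollary \ref{C2}. In [PM] and [AI] the local functions already form a complete set. The case $r=l$ of [ASEP] lies in [PM]. For $r\neq l$ use the staircase $u_i=((r/l)^i,1)$. The functions $H_h$, with $h$ bounded and zero on the positive sites, are half-line functions. They are small by Proposition \ref{P1}(a). They are closed under multiplication and separate points, so they form a complete set.

Conversely, suppose that the small half-line functions form a complete set. Restriction to configurations which are empty to the left of $-k$ commutes with $q_x$ for $x\geq-k$. It therefore takes small half-line functions to small local functions of the process on $[-k,\infty)$. Constants are small, so by completeness these restrictions span all functions of the sites $-k,\ldots,0$. As $k$ is arbitrary, $q$ lies in one of the four families of Theorem \ref{T2}. The assumptions on the rates give
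\[
\varphi(0,0)=0,\qquad\varphi(0,1)>0,\qquad\varphi(1,0)<0 .
\]
By (\ref{vplus}), $v^+(0)>0$, which excludes [AU]. In [OW] we have $q(uv)\in u\ot V$ with $u$ non-constant, so $\varphi$ would be a product of one-site functions. The three displayed values rule this out.

It remains to consider [ST]. If the staircase has only two phases up to scalars, then $q$ lies in [AI]. Suppose that it has at least three and that $q$ is not in [ASEP]. By Lemma \ref{L3} some $u_i$ with $i\geq1$ has a non-zero eigenvalue. Evaluating the eigenvalue equation at $00$ gives $u_i(0)=0$, so we may take $u_i=e_1$. By (\ref{wake}), $e_1^-=\varphi(0,\cdot)=\varphi(0,1)\,e_1$. This does not lie in $\R u_{i-1}$, which contradicts (\ref{wall}).\qed

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{C3}}\label{s6.4}
If (iii) holds, then the tensors $\bigotimes_xy_{\xi(x)}$ of total mass at most $M$ span an invariant space of dimension $O(N^M)$. So (iii)$\Rightarrow$(ii)$\Rightarrow$(i). We show that if (iii) fails then some local function has exponential growth.

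We use three classical facts. Let $X$ be a finite direct sum of spaces $\End(V^{\ot k_i})$, on which $G=GL(V)$ acts by conjugation. Orbits are taken over $\mathbb{C}$.
\begin{enumerate}
\item[(F1)] The invariant polynomials on $X$ are spanned by the functions $\Tr(\pi\circ(X_1\ot\cdots\ot X_t))$. Here the $X_i$ are components of the point of $X$, with repetitions allowed, and $\pi$ is a permutation of the factors $V$. This is the first fundamental theorem, see \cite[Section 5.3]{GW}.
\item[(F2)] If all invariant polynomials agree at two points, then the closures of their orbits meet \cite[Corollary 1.2]{MFK}.
\item[(F3)] Let $Y\subset X$ be a closed invariant subvariety defined over $\R$, and let $\mathbf{x}$ be a real point whose orbit closure meets $Y$. Then there is an algebraic one-parameter subgroup $\chi$ of $G$, defined over $\R$, such that $\lim_{t\to0}\chi(t)\cdot\mathbf{x}$ exists and lies in $Y$. This is the Hilbert--Mumford criterion over a perfect field \cite[Section 4]{Kempf}, see also \cite{Birkes}.
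\end{enumerate}

Choose functionals $\omega_1,\ldots,\omega_s$ on $V$ whose common kernel is $\R v$. Define $E_i\in\End(V)$ by $E_iy=\omega_i(y)\,v$. Let $\mathbf{x}$ be the point whose components are the rules and $E_1,\ldots,E_s$. Let $Y$ be the subspace on which the last $s$ components vanish. We consider the traces
\begin{equation}\label{trace}
\Tr\Theta,\qquad\Theta=\pi\circ(Q\ot E_{i_1}\ot\cdots\ot E_{i_p}),\qquad p\geq1,
\end{equation}
where $Q$ is a tensor product of rules, possibly empty.

{\em Step 1: if all the traces (\ref{trace}) vanish, then (iii) holds.} Let $\mathbf{x}_0\in Y$ be obtained from $\mathbf{x}$ by replacing each $E_i$ with zero. By (F1), all invariants agree at $\mathbf{x}$ and $\mathbf{x}_0$. By (F2) the orbit closure of $\mathbf{x}$ meets $Y$, and (F3) provides a subgroup $\chi$.

Write $V=\bigoplus_{m\in\Z}V_m$, where $\chi(t)$ acts on $V_m$ as $t^{-m}$, and grade the tensor powers by total degree. Conjugation by $\chi(t)$ multiplies the part of an operator which maps degree $m$ to degree $m'$ by $t^{m-m'}$. The limit as $t\to0$ exists, so no rule raises the degree. The limit lies in $Y$, so each $E_i$ strictly lowers the degree. The lowest non-zero space $V_m$ is then killed by all the $E_i$, and hence equals $\R v$. Subtract this lowest degree from all the degrees. The rules preserve the number of factors, so they still do not raise the total degree. Any homogeneous basis starting with $v$ now satisfies (iii).

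{\em Step 2: a non-zero trace (\ref{trace}) gives exponential growth.} Let $\tilde\B_N$ be the algebra generated by $\B_N$ and the permutations of the sites. Permutations normalise $\B_N$, so $\tilde\B_Nf=\sum_\sigma\B_N\,\sigma f$, and each summand has the dimension of $\B_Nf$. If $f$ depends on $n$ sites, there are at most $N^n$ distinct functions $\sigma f$. Hence
\begin{equation}\label{perm}
\dim\tilde\B_Nf\leq N^n\dim\B_Nf,
\end{equation}
and it is enough to find a function with exponential growth under $\tilde\B_N$.

Let $\Theta$ act on the sites $1,\ldots,n$, and let $J$ be the last $p$ of these sites. Put $B=\pi\circ(Q\ot I^{\ot p})\in\tilde\B_n$ and $\omega=\omega_{i_1}\ot\cdots\ot\omega_{i_p}$. Since $\Tr\Theta\neq0$, the operator $\Theta$ is not nilpotent. So there is $f\in V^{\ot n}$ with $\Theta^tf\neq0$ for all $t$.

Take $N\geq n+2pt$ and disjoint blocks $J_1,\ldots,J_t,J_1',\ldots,J_t'$, each consisting of $p$ sites beyond $n$. Let $\tau_j$ exchange $J$ with $J_j$, and put
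\[
F=B\tau_t\cdots B\tau_1f\in\tilde\B_Nf .
\]
Just before $\tau_j$ acts, the block $J_j$ carries $v^{\ot p}$, and afterwards it is not touched again. Applying $\tau_j$ and then contracting $J_j$ with $\omega$ therefore has the same effect as applying $E_{i_1}\ot\cdots\ot E_{i_p}$ on $J$. So contracting each of $J_1,\ldots,J_t$ in $F$ with $\omega$ gives $\Theta^tf\neq0$.

For $U\subset\{1,\ldots,t\}$, let $F^U\in\tilde\B_Nf$ be obtained from $F$ by exchanging $J_j$ with $J_j'$ for each $j\in U$. Consider the contraction which applies $\omega$ on $J_j'$ for $j\in U$ and on $J_j$ for $j\notin U$. It is non-zero on $F^U$. It is zero on every other $F^{U'}$, because $\omega$ then meets a block carrying $v^{\ot p}$. The $2^t$ functions $F^U$ are thus linearly independent, and
\[
\dim\tilde\B_Nf\geq2^{\lfloor(N-n)/(2p)\rfloor}.
\]
Together with Step 1 and (\ref{perm}), this proves Theorem \ref{T3}.

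In case (a) of Corollary \ref{C3}, the generator algebra of a large box $\Lambda$ contains all permutations of $\Lambda$. It therefore equals $\tilde\B_{|\Lambda|}$, and the claim follows from Theorem \ref{T3} and (\ref{perm}). In case (b), the exchange of two sites is a polynomial in $q$, because the two restrictions of $q$ have coprime minimal polynomials. So case (a) applies.\qed

\end{document}
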